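# A Short Proof of the Minimax Rate for Streaming Sparse PCA with Oja's Algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

Kumar and Sarkar showed that thresholding the output of Oja's algorithm recovers a sparse principal eigenvector at the minimax rate. Their method takes one pass, $O(d)$ space and $O(nd)$ time, and needs neither a spiked covariance nor a warm start. We give a short, self-contained proof of their theorem.

The proof compares the algorithm with a run on the same data that starts at the true eigenvector. The error of that run is a martingale sum in each coordinate. A $2\times2$ determinant identity shows that the two runs end in almost the same direction. Together these facts give a high-probability entrywise bound for a single run, from which support recovery and the minimax rate follow in a few lines. We need no fourth-moment recursions, no boosting and no external convergence theorem for Oja's algorithm. The rate also holds with no lower bound on the nonzero entries of the eigenvector.

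## 1 Introduction

Principal component analysis (PCA) estimates the leading eigenvector $v_1$ of a covariance matrix $\Sigma\in\mathbb R^{d\times d}$, with eigenvalues $\lambda_1>\lambda_2\ge\dots\ge\lambda_d$, from $n$ independent samples. Oja's algorithm [Oja82] does this in one pass with $O(d)$ memory. Its $\sin^2$ error scales with the effective rank $r_{\mathsf{eff}}=\operatorname{Tr}(\Sigma)/\lambda_1$ [JJK+16]. When $v_1$ has at most $s$ nonzero entries, the minimax benchmark is instead $\sigma_*^2s\log(d)/n$, where $\sigma_*^2=\lambda_1\lambda_2/(\lambda_1-\lambda_2)^2$ [VL12, CMW13].

**Sparse PCA with linear memory.** Diagonal thresholding [JL09] relies on a spiked model. The streaming methods of [YX15, WL16] also need an initial vector that is well correlated with $v_1$. Kumar and Sarkar [KS24] removed both restrictions by keeping the largest entries of the Oja vector.

**Existing analyses.** The proof in [KS24] has three stages.

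1. It derives and solves coupled recursions for second and fourth moments of a random matrix product. These give tail bounds for entries inside and outside the support.
2. It invokes Liang's convergence theorem [Lia23] for a second run on the selected coordinates.
3. It amplifies a constant success probability by aggregating many runs.

Later entrywise analyses [KPS25, XL26] need more samples, so they do not cover this theorem (see Appendix A.1). We know of no other proof of it.

**Goal:** *Can one elementary estimate, for one run of Oja's algorithm, replace all three stages?*

It can, and it gives a new proof of the main theorem of [KS24].

**Theorem 1.1 (Informal; [KS24, Theorem 1.1]).** *Let $\Sigma$ be any covariance matrix with $s$-sparse $v_1$ that satisfies the regularity conditions of [KS24]. Some single-pass algorithm based on Oja's iteration, using $O(d)$ space and $O(nd)$ time, finds the support of $v_1$ and attains $\sin^2$ error $O(\sigma_*^2s\log(d)/n)$ with probability at least $1-d^{-10}$.*

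The formal statement is Corollary 3.4.

**Our contributions:**

1. **A short proof.** The ingredients are one bound on the mean square of an update matrix, one scalar martingale inequality and one determinant identity. All three are proved here.
2. **A simpler algorithm.** We run Oja's iteration once and keep the $k$ largest entries. The learning rates and the random start differ from those of [KS24]. Proposition 3.2 shows that our argument also covers their support recovery routine unchanged.
3. **Weaker hypotheses.** Support recovery tolerates smaller entries of $v_1$, and the error bound needs no condition on them.

| | [KS24] | This paper |
|---|---|---|
| Entrywise tool | coupled moment recursions | martingale sum and area contraction |
| Source of the optimal rate | second run, analyzed by [Lia23] | the entrywise bound |
| Runs needed for probability $1-d^{-10}$ | $\Theta(\log d)$ | one |
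| Smallest entry, for support recovery | $\widetilde\Omega\big(\frac{\lambda_1}{\lambda_1-\lambda_2}\,d^{1/4}/\sqrt n\big)$ | $\Omega\big(\sigma_*\sqrt{\log(d)/n}\big)$ |
| Smallest entry, for the minimax rate | as above | no condition |

*Table 1: The two proofs of Theorem 1.1.*

Section 2 fixes the setting, Section 3 states the results, and Section 4 explains the argument. The Appendix contains complete proofs.

## 2 Problem setup and preliminaries

**Notation.** Let $d,n\ge2$. Write $v=v_1$, $\Delta=\lambda_1-\lambda_2$ and $P=I-vv^\top$. Let $S$ be the support of $v$, with $|S|\le s$, and let $v_{\min}=\min_{i\in S}|v(i)|$. The vector $\lfloor x\rfloor_T$ agrees with $x$ on $T$ and is zero elsewhere. The Euclidean norm is $\|x\|$, and
$$|x|_\Sigma=\sqrt{x^\top\Sigma x},\qquad |x\wedge y|=\sqrt{\|x\|^2\|y\|^2-(x^\top y)^2}.$$
Thus $|x\wedge y|$ is the area of the parallelogram spanned by $x$ and $y$. In particular, $|v\wedge y|=\|Py\|$. For a failure probability $\delta\in(0,1)$, put
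$$p=\log(11d/\delta),\qquad \ell=p+\log n .$$

As in [KS24], the stream is cut into two halves. We call them $Y_1,\dots,Y_n$ and $X_1,\dots,X_n$. Writing the total length as $2n$ affects only constants.

**Assumption 1 (Subgaussianity).** The samples are i.i.d. copies of a mean-zero vector $X$ with covariance $\Sigma$, and $\mathbb E\exp(w^\top X)\le\exp(\sigma^2|w|_\Sigma^2/2)$ for every $w\in\mathbb R^d$.

We treat $\sigma$ as a constant, as [KS24] does. The constants written $C$ or hidden in $\lesssim$ depend only on $\sigma$.

**Assumption 2 (Sample size).** For a sufficiently large $C_0=C_0(\sigma)$,
$$n\ \ge\ C_0\max\left\{\ell\,\frac{\lambda_1\operatorname{Tr}\Sigma}{\Delta^2},\ \ p\,\ell^2\,\frac{\lambda_1^2}{\Delta^2},\ \ \ell^5\right\}.$$

The hypotheses of [KS24] are Assumption 1 together with
$$\max\Big\{1,\frac{\lambda_2}{\Delta}\Big\}\frac{\operatorname{Tr}\Sigma-\lambda_1}{\Delta}\le\frac{cn}{\log n},\qquad \frac{\lambda_1}{\Delta}\le\frac{c\sqrt n}{\log n},\tag{1}$$
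$$v_{\min}\ \ge\ C_1\log(n)\,\frac{\lambda_1}{\Delta}\Big(\frac d{n^2}\Big)^{1/4}.\tag{2}$$
Here $c$ is small and $C_1$ is large in terms of $\sigma$. In [KS24], condition (2) is written with $\widetilde\Omega$ and an unspecified logarithmic factor. The single logarithm shown is enough for us.

**Lemma 2.1.** *Conditions (1) and (2) imply $d\le n^2$. They also imply Assumption 2 with $\delta=d^{-10}$.*

**Oja's algorithm.** Given $u_0$ and learning rates $\eta_t>0$, the algorithm sets $u_t$ to be the unit vector in the direction of $(I+\eta_tX_tX_t^\top)u_{t-1}$. Only directions matter, so we rescale the updates:
$$\gamma_t=\frac{\eta_t}{1+\eta_t\lambda_1},\qquad A_t=\frac{I+\eta_tX_tX_t^\top}{1+\eta_t\lambda_1}=I+\gamma_t(X_tX_t^\top-\lambda_1I),\qquad B_t=A_t\cdots A_1 .$$
Then $u_n$ is a positive multiple of $B_nu_0$. We call deterministic rates *admissible* if $\eta_t\le\bar\eta:=16\ell/(n\Delta)$ for all $t$. The rates enter our bounds through
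$$h_t=\gamma_t\Delta\in(0,1),\qquad H=\sum_{t=1}^nh_t,\qquad \omega=\max_{t\le n}\ \gamma_t\prod_{j=t+1}^n(1-h_j).$$
The sum $H$ measures how fast the start is forgotten. The number $\omega$ bounds the weight that any one sample carries in the output.

## 3 Main results

All our guarantees, apart from Proposition 3.2, concern the following procedure.

> **Algorithm 1.** *Input:* the stream, $n$, $\Delta$, $\delta$, and an integer $k$ with $s\le k\le d$.
>
> 1. Accumulate $u_0=n^{-1/2}\sum_{j=1}^ng_jY_j$, where the $g_j$ are independent $\mathcal N(0,1)$ variables.
> 2. Run Oja's algorithm from $u_0$ on $X_1,\dots,X_n$ with
> $$\eta_t=\frac{2}{\Delta m_t},\qquad m_t=\max\Big\{\frac n{8\ell},\ t-\frac n2\Big\}.$$
> 3. Let $\widehat S$ index the $k$ largest entries of $u_n$ in absolute value.
> 4. Return $\widehat S$ and $\hat v=\lfloor u_n\rfloor_{\widehat S}/\|\lfloor u_n\rfloor_{\widehat S}\|$.

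If $u_0=0$, the output is arbitrary. The algorithm reads each sample once and spends $O(d)$ time on it. It stores $O(d)$ numbers, and Step 3 takes $O(d)$ time by linear-time selection.

### 3.1 Support recovery

**Theorem 3.1 (Support recovery).** *Let Assumptions 1 and 2 hold, and suppose $v_{\min}>C\sigma_*\sqrt{p/n}$. With probability at least $1-\delta$, Algorithm 1 returns $\widehat S\supseteq S$. In particular, $\widehat S=S$ if $k=|S|$.*

The same argument reproves the "$s$-Agnostic Recovery" lemma of [KS24] for their own start and learning rate.

**Proposition 3.2 (Constant learning rate).** *Let Assumption 1, (1) and (2) hold. Run Oja's algorithm on $X_1,\dots,X_n$ from $u_0\sim\mathcal N(0,I)$ with $\eta_t=3\log(n)/(n\Delta)$. With probability at least $0.9$, for every $k\ge s$, the indices of the $k$ largest entries of $|u_n|$ contain $S$.*

Take $k=|S|$ and repeat this on $m$ independent blocks of length $n$. By Hoeffding's inequality, more than $0.6m$ blocks return $S$, except with probability $e^{-0.18m}$. This recovers the boosted support guarantee of [KS24]. Here the hypotheses apply to each block, as their proof also requires.

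### 3.2 Sparse PCA

**Theorem 3.3 (Sparse PCA).** *Under Assumptions 1 and 2, with probability at least $1-\delta$, Algorithm 1 satisfies*
$$\sin^2(\hat v,v_1)\le C\sigma_*^2\,\frac{kp}{n}.$$

**Corollary 3.4 (Theorem 1.1, formal version).** *Let Assumption 1, (1) and (2) hold, let $s\le k\le d$, and take $\delta=d^{-10}$. Algorithm 1 makes one pass in $O(d)$ space and $O(nd)$ time. With probability at least $1-d^{-10}$, it returns $\widehat S\supseteq S$, with equality if $k=|S|$, and*
$$\sin^2(\hat v,v_1)\le C\,\frac{\lambda_1\lambda_2}{(\lambda_1-\lambda_2)^2}\,\frac{k\log d}{n}.$$

This is the error bound and success probability of the "Data Truncation" theorem, the strongest form of Theorem 1.1 in [KS24]. It also implies the bound in their "Vector Truncation" theorem. Algorithm 1 takes the place of the two boosted estimators in those statements.

**Remark 3.5 (The start).** Step 1 is not a warm start, since $\mathbb E(v^\top u_0)^2/\mathbb E\|u_0\|^2=1/r_{\mathsf{eff}}$. Its purpose is to make $\mathbb E\|Pu_0\|^2$ scale with $\lambda_2$. The corollary then has no additive remainder, however small $\lambda_2$ is. An isotropic start cannot achieve this: when $\lambda_2=0$ the target error is zero, yet the iterates never reach $v$ exactly (see also [XL26]).

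### 3.3 Entrywise deviation of the Oja vector

Theorems 3.1 and 3.3 are deterministic consequences of one estimate.

**Theorem 3.6 (Entrywise bound).** *Under Assumptions 1 and 2, with probability at least $1-\delta$, the vector $u_n$ of Algorithm 1 satisfies $v^\top u_n\ne0$ and*
$$\Big\|\frac{u_n}{v^\top u_n}-v\Big\|_\infty\le C\sigma_*\sqrt{\frac pn}.$$

It rests on two lemmas. Both are stated under Assumptions 1 and 2, for any admissible rates.

**Lemma 3.7 (Area contraction).** *For all fixed $x,y\in\mathbb R^d$,*
$$\mathbb E|B_nx\wedge B_ny|^2\le e^{-H}|x\wedge y|^2 .$$

**Lemma 3.8 (The run started at $v$).** *With probability at least $1-4(d+2)e^{-p}$,*
$$v^\top B_nv\ge\tfrac12\qquad\text{and}\qquad\|PB_nv\|_\infty\lesssim\omega\sqrt{\lambda_1\lambda_2\,np}.$$

## 4 Proof technique

### 4.1 Comparing two runs

Let $y=B_nu_0$ be the actual run and $x=B_nv$ the run started at the answer. Elementary geometry (Lemma A.3) gives
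$$\Big\|\frac{y}{v^\top y}-v\Big\|_\infty\le\frac{\|Px\|_\infty}{|v^\top x|}+\frac{|x\wedge y|}{|v^\top x|\,|v^\top y|}.\tag{3}$$
The first term is the statistical error and does not involve the start. The second term is the whole cost of starting at random. We never have to follow the actual run through its early phase, when it is nearly orthogonal to $v$.

### 4.2 One inequality for both terms

When $r_{\mathsf{eff}}$ is large, bounding $\mathbb EA_t^2$ by its operator norm loses too much over $n$ steps. This loss is what leads [KS24] to a system of recursions. We keep the matrix inequality
$$\mathbb EA_t^2\preceq(1+h_t/2)\,I-2h_tP.\tag{4}$$
It allows a little growth along $v$ and forces a larger decay in every orthogonal direction. We use it twice.

- **On a plane.** Every plane contains a direction orthogonal to $v$, so areas shrink in mean square. They shrink by a large power of $e^{-\ell}$ overall, so Markov's inequality handles the second term of (3).
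- **On the vector $x_t=B_tv$.** The squared norm drifts down whenever it exceeds $2(v^\top x_t)^2$, and $v^\top x_t$ is a martingale that stays near $1$. Hence $x_t$ stays bounded. Each coordinate of $Px_n$ is then a martingale sum with increments of order $\omega\sqrt{\lambda_1\lambda_2}$.

The rates in Algorithm 1 are chosen so that $H\ge4\ell$ and $\omega\le4/(n\Delta)$.

## 5 Conclusion

Thresholding works because one run of Oja's algorithm is accurate in every coordinate at the scale $\sigma_*\sqrt{\log(d)/n}$. To prove this, it is enough to analyze the run started at $v_1$ and let area contraction transfer the result to a random start. As in [KS24], the learning rates use the eigengap, and the sample size must grow with $\operatorname{Tr}\Sigma$. We do not address either restriction.

## Appendix

Section A.1 discusses related work and credits the ideas we borrow. Section A.2 proves three short tools. Section A.3 proves the entrywise bound, and Section A.4 deduces the remaining results.

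### A.1 Further details on related work

**Entrywise bounds for Oja's algorithm.** The closest later result is [KPS25], which obtains variance-sensitive entrywise bounds from the Hoeffding decomposition of [LSW21]. It assumes $n\gtrsim(\mathbb E\|XX^\top-\Sigma\|^2)^2/\Delta^4$. In a spiked model with constant gap this means $n\gtrsim d^4$, whereas (1) permits $n\asymp d\log d$.

Xu and Li [XL26] prove subspace error bounds and row-wise Gaussian approximations for general rank. Their sample size condition is polynomial in $1/\delta$. Both papers give distributional information that we do not. Offline sparse PCA for general $\Sigma$, with a larger computational budget, is studied in [KSTZ26].

**Borrowed ideas.**

- Thresholding the Oja vector is the idea of [KS24].
- Using the second exterior power to show that a random matrix product forgets its start is classical [BL85]. Exterior powers are applied to Oja's algorithm in [PRS26] for a different purpose, namely reducing $k$-PCA to $1$-PCA.
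- Conditioning on the data to exploit a Gaussian start comes from [JJK+16].
- Localized martingale analyses of Oja's algorithm appear in [LWLZ18, Lia23]. Learning rates that are first constant and then harmonic appear in [AL17].
- Step 1 is a one-vector Gaussian sketch [HMT11]. A related data-dependent start appears in [Sha16].
- Lemma A.1 is the usual truncation argument combined with an exponential supermartingale [Fre75].

Our contribution is the comparison (3) and the use of (4) to control both of its terms.

### A.2 Useful results

In Sections A.2 and A.3, Assumptions 1 and 2 hold and the rates are admissible. Assumption 2 gives
$$\bar\eta\,\lambda_1\operatorname{Tr}\Sigma\le\frac{16\Delta}{C_0},\qquad\bar\eta\,\lambda_1\sqrt{np}\le\frac{16}{\sqrt{C_0}}.\tag{5}$$
Since $\Delta\le\lambda_1$, it follows that $\bar\eta\lambda_1\le\bar\eta\operatorname{Tr}\Sigma\le1$.

Subgaussianity gives $\|w^\top X\|_{L^q}\lesssim\sqrt q\,|w|_\Sigma$ for $q\ge2$. Summing over coordinates by Minkowski's inequality gives $\big\|\|X\|^2\big\|_{L^q}\lesssim q\operatorname{Tr}\Sigma$. By Cauchy–Schwarz, for fixed $w$ and $x$,
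$$\big\|(w^\top X)(x^\top X)\big\|_{L^q}\lesssim q\,|w|_\Sigma|x|_\Sigma,\qquad\big\|\|X\|^2(x^\top X)^2\big\|_{L^q}\lesssim q^2\operatorname{Tr}(\Sigma)\,|x|_\Sigma^2.\tag{6}$$
Subtracting the mean at most doubles these norms.

**Lemma A.1 (Martingale tail).** *Let $D_1,\dots,D_n$ be martingale differences, and let $b\ge0$ be a constant. Suppose that, conditionally on the past, $\|D_t\|_{L^q}\le q^2b$ for all $t$ and all $q\ge2$. Then, with probability at least $1-4e^{-p}$,*
$$\max_{t\le n}\Big|\sum_{j\le t}D_j\Big|\le17\,b\sqrt{np}.$$

*Proof.* We may assume $b>0$. Let $D_t'=\min\{D_t,\,e\ell^2b\}$. Markov's inequality with $q=\ell$ shows that $D_t'=D_t$ for all $t$, except with probability $ne^{-\ell}=e^{-p}$.

Put $\theta=b^{-1}\sqrt{p/n}$. Then $\theta D_t'\le e\sqrt{\ell^5/n}\le1$ by Assumption 2. Conditionally on the past, $D_t'$ has mean at most $0$ and second moment at most $16b^2$. Since $e^a\le1+a+a^2$ for $a\le1$, the process
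$$\exp\Big(\theta\sum_{j\le t}D_j'-\frac{16pt}{n}\Big)$$
is a nonnegative supermartingale starting at $1$. By the maximal inequality it stays below $e^p$, except with probability $e^{-p}$. On that event $\sum_{j\le t}D'_j\le17p/\theta=17b\sqrt{np}$ for all $t\le n$. Repeat the argument for $-D_t$. ∎

**Lemma A.2 (One update).** *Inequality (4) holds. Moreover,*
$$A_t^2=\alpha_tI+\beta_tX_tX_t^\top,\qquad\text{with }\alpha_t\text{ deterministic and }\ 0\le\beta_t\le2\bar\eta+\bar\eta^2\|X_t\|^2.\tag{7}$$

*Proof.* Squaring $A_t=(1-\gamma_t\lambda_1)I+\gamma_tX_tX_t^\top$ gives (7). For (4), write
$$\mathbb EA_t^2=I+2\gamma_t(\Sigma-\lambda_1I)+\gamma_t^2\,\mathbb E(XX^\top-\lambda_1I)^2 .$$
We have $\Sigma-\lambda_1I\preceq-\Delta P$. By (6),
$$\mathbb E(XX^\top-\lambda_1I)^2\preceq\mathbb E\big[\|X\|^2XX^\top\big]+\lambda_1^2I\preceq C\lambda_1\operatorname{Tr}(\Sigma)\,I.$$
Finally, $C\gamma_t\lambda_1\operatorname{Tr}\Sigma\le\Delta/2$ by (5). ∎

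**Lemma A.3 (Comparison).** *Inequality (3) holds for all $x,y$ with $v^\top x\ne0$ and $v^\top y\ne0$.*

*Proof.* Subtracting and adding $x/(v^\top x)$ gives
$$\frac y{v^\top y}-v=\frac{Px}{v^\top x}+\frac{(yx^\top-xy^\top)\,v}{(v^\top x)(v^\top y)}.$$
The operator norm of $yx^\top-xy^\top$ equals $|x\wedge y|$. Indeed, neither quantity changes when a multiple of $x$ is added to $y$, and both equal $\|x\|\|y\|$ when $y\perp x$. ∎

### A.3 Proofs of the entrywise bounds

**Proof of Lemma 3.7.** The matrices $A_t$ are independent, so it suffices to show $\mathbb E|A_tx\wedge A_ty|^2\le e^{-h_t}|x\wedge y|^2$ for fixed $x,y$. Both sides vanish if $x$ and $y$ are linearly dependent. Otherwise, let the columns of $U\in\mathbb R^{d\times2}$ be an orthonormal basis of their span, and put $G=U^\top A_t^2U$. Then
$$|A_tx\wedge A_ty|^2=\det(G)\,|x\wedge y|^2 .$$

By (7), $G$ is $\alpha_tI_2$ plus a matrix of rank at most one. So $\alpha_t$ is an eigenvalue of $G$, and $\det G=\alpha_t(\operatorname{Tr}G-\alpha_t)$. This is affine in $\operatorname{Tr}G$. Setting $\tau=\mathbb E\operatorname{Tr}G\ge0$, we obtain
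$$\mathbb E\det G=\alpha_t(\tau-\alpha_t)\le\tau^2/4 .$$
Since $\operatorname{Tr}(U^\top PU)=2-\|U^\top v\|^2\ge1$, inequality (4) gives $\tau\le2-h_t$. Hence $\mathbb E\det G\le(1-h_t/2)^2\le e^{-h_t}$. ∎

**Proof of Lemma 3.8.** Let $x_0=v$, $x_t=B_tv$ and $\bar x_t=x_t\mathbf 1\{\|x_t\|\le3\}$. Define the martingale differences
$$\xi_t=(A_t-\mathbb EA_t)\,\bar x_{t-1}=\gamma_t(X_tX_t^\top-\Sigma)\,\bar x_{t-1},\qquad\zeta_t=\bar x_{t-1}^\top\big(A_t^2-\mathbb EA_t^2\big)\,\bar x_{t-1},$$
and the deterministic vectors $w_{i,t}=(\mathbb EA_{t+1})\cdots(\mathbb EA_n)Pe_i$.

The symmetric matrix $\mathbb EA_j=I+\gamma_j(\Sigma-\lambda_1I)$ fixes $v$, and its eigenvalues on $v^\perp$ lie in $[0,1-h_j]$. Therefore $w_{i,t}\perp v$ and $\gamma_t|w_{i,t}|_\Sigma\le\omega\sqrt{\lambda_2}$. Also $|\bar x_{t-1}|_\Sigma\le3\sqrt{\lambda_1}$.

*Step 1: the martingales are small.* By (6), (7) and $\bar\eta\operatorname{Tr}\Sigma\le1$, conditionally on the past,
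$$\|v^\top\xi_t\|_{L^q}\lesssim q\,\bar\eta\lambda_1,\qquad\|\zeta_t\|_{L^q}\lesssim q^2\bar\eta\lambda_1,\qquad\|w_{i,t}^\top\xi_t\|_{L^q}\lesssim q\,\omega\sqrt{\lambda_1\lambda_2}.$$
Apply Lemma A.1 to these $d+2$ sequences, and use (5) for the first two. Write $Z_t=\sum_{j\le t}\zeta_j$. With probability at least $1-4(d+2)e^{-p}$, for all $t\le n$ and $i\le d$,
$$\Big|\sum_{j\le t}v^\top\xi_j\Big|\le\frac12,\qquad|Z_t|\le\frac12,\qquad\Big|\sum_{j\le n}w_{i,j}^\top\xi_j\Big|\lesssim\omega\sqrt{\lambda_1\lambda_2\,np}.\tag{8}$$
The rest of the proof is deterministic on this event.

*Step 2: the cutoff is never active.* We show by induction that $\|x_t\|^2\le5+Z_t$. This is true for $t=0$. Suppose it holds before time $t$. Then $\bar x_j=x_j$ for all $j<t$, so for $1\le j\le t$,
$$x_j=(\mathbb EA_j)\,x_{j-1}+\xi_j,\qquad v^\top x_j=1+\sum_{r\le j}v^\top\xi_r\in\big[\tfrac12,\tfrac32\big].\tag{9}$$
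Using (4) and $\|Px_{t-1}\|^2=\|x_{t-1}\|^2-(v^\top x_{t-1})^2$, we get
$$\begin{aligned}
\|x_t\|^2&=x_{t-1}^\top(\mathbb EA_t^2)\,x_{t-1}+\zeta_t\\
&\le(1-h_t)\|x_{t-1}\|^2+2h_t(v^\top x_{t-1})^2+\zeta_t\\
&\le(1-h_t)(5+Z_{t-1})+\tfrac92h_t+\zeta_t\\
&=5+Z_t-h_t\big(\tfrac12+Z_{t-1}\big)\ \le\ 5+Z_t .
\end{aligned}$$
This completes the induction, so (9) holds for all $j\le n$.

*Step 3: conclusion.* By (9), $v^\top x_n\ge1/2$. Unrolling the recursion in (9) and using $Pv=0$ gives $e_i^\top Px_n=\sum_{j\le n}w_{i,j}^\top\xi_j$. The last bound in (8) finishes the proof. ∎

**Proof of Theorem 3.6.** Let $x=B_nv$ and $y=B_nu_0$. We bound each quantity in (3).

*The learning rates.* They are admissible because $m_t\ge n/(8\ell)$. Since $\eta_t\lambda_1\le1$, we have $\eta_t/2\le\gamma_t\le\eta_t$, and so $h_t\ge1/m_t$. For $t\le\lceil n/2\rceil$ we have $m_t=n/(8\ell)$, which gives $H\ge4\ell$.

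Next, $m_j\le m_{j-1}+1$ implies $1-h_j\le m_{j-1}/m_j$. The product defining $\omega$ therefore telescopes:
$$\omega\le\max_t\frac2{\Delta m_t}\cdot\frac{m_t}{m_n}\le\frac4{n\Delta}.$$
By Lemma 3.8, except with probability $4(d+2)e^{-p}$,
$$v^\top x\ge\tfrac12,\qquad\|Px\|_\infty\lesssim\sigma_*\sqrt{p/n}.\tag{10}$$

*The area.* The vector $u_0$ is independent of $B_n$ and has covariance $\Sigma$. Lemma 3.7 gives
$$\mathbb E|x\wedge y|^2\le e^{-4\ell}\,\mathbb E\|Pu_0\|^2\le d\lambda_2e^{-4\ell}.$$
By Markov's inequality, except with probability $e^{-p}$,
$$|x\wedge y|^2\le d\lambda_2\,e^{p-4\ell}.\tag{11}$$

*The denominator.* Let $z=B_n^\top v$, so that $v^\top y=z^\top u_0$ and $v^\top z=v^\top x$. Condition on $X_1,\dots,X_n$ and apply Lemma A.1 to $D_j=(z^\top Y_j)^2-|z|_\Sigma^2$. By (6) we may take $b=C|z|_\Sigma^2$. Except with probability $4e^{-p}$,
$$V:=\frac1n\sum_{j=1}^n(z^\top Y_j)^2\ \ge\ \big(1-C\sqrt{p/n}\big)|z|_\Sigma^2\ \ge\ \tfrac12|z|_\Sigma^2\ \ge\ \tfrac12\lambda_1(v^\top x)^2 .$$
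Given all the samples, $v^\top y\sim\mathcal N(0,V)$. So $(v^\top y)^2\ge e^{-2p}V$, except with probability $e^{-p}$. Together with (10), this gives
$$(v^\top y)^2\ge\lambda_1e^{-2p}/8.\tag{12}$$

*Combining the bounds.* The failure probabilities sum to $(4d+14)e^{-p}\le11d\,e^{-p}=\delta$. By (10), the first term of (3) is $\lesssim\sigma_*\sqrt{p/n}$. By (10)–(12), the square of the second term is at most
$$32\,\frac{\lambda_2}{\lambda_1}\,d\,e^{3p-4\ell}\ \le\ \frac{32\,\sigma_*^2}{n^4},$$
where we used $d\le e^p$, $\ell=p+\log n$ and $\lambda_2/\lambda_1\le\sigma_*^2$. Since $u_n/(v^\top u_n)=y/(v^\top y)$, the theorem follows. ∎

### A.4 Proofs for support recovery and sparse PCA

**Proof of Theorems 3.1 and 3.3.** Work on the event of Theorem 3.6. Put $\tilde u=u_n/(v^\top u_n)$, and let $\varepsilon=C\sigma_*\sqrt{p/n}$ be the bound on $\|\tilde u-v\|_\infty$. Rescaling $u_n$ does not change which entries are largest in absolute value.

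Suppose $i\in S\setminus\widehat S$. Since $|\widehat S|\ge|S|$, there is some $j\in\widehat S\setminus S$, and
$$|v(i)|\le|\tilde u(i)|+\varepsilon\le|\tilde u(j)|+\varepsilon\le2\varepsilon .$$
If $v_{\min}>2\varepsilon$, no such $i$ exists. This proves Theorem 3.1.

In general, $\sin(\hat v,v)$ is the distance from $v$ to the line through $\lfloor\tilde u\rfloor_{\widehat S}$. Therefore
$$\sin^2(\hat v,v)\le\big\|\lfloor\tilde u\rfloor_{\widehat S}-v\big\|^2\le k\varepsilon^2+s(2\varepsilon)^2\le5k\varepsilon^2,$$
which proves Theorem 3.3. ∎

**Proof of Lemma 2.1.** Let $R=\lambda_1/\Delta\ge1$. Since $v_{\min}\le1$, condition (2) gives
$$n\ge C_1^2R^2\sqrt d\,\log^2n.\tag{13}$$
For large $C_1$, this forces $d\le n^2$ and makes $n$ larger than any prescribed constant. With $\delta=d^{-10}$ we then have $p\le15\log d\le15\sqrt d$ and $\ell\le31\log n$. We check the three terms of Assumption 2.

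- By (1),
$$\frac{\lambda_1\operatorname{Tr}\Sigma}{\Delta^2}=R^2+\Big(1+\frac{\lambda_2}\Delta\Big)\frac{\operatorname{Tr}\Sigma-\lambda_1}{\Delta}\le\frac{3cn}{\log n},$$
so the first term is at most $93cn$.
- By (13), the second term is at most $15\cdot31^2\,n/C_1^2$.
- The third term is at most $(31\log n)^5$.

All three are at most $n/C_0$ when $c$ is small and $C_1$ is large. ∎

**Proof of Corollary 3.4.** By Lemma 2.1, Assumption 2 holds with $p\le15\log d$. Since $\sigma_*\le R$ and $\log d\le\sqrt d$,
$$\sigma_*\sqrt{p/n}\lesssim R\,(d/n^2)^{1/4}.$$
So (2) implies the condition on $v_{\min}$ in Theorem 3.1. Theorems 3.1 and 3.3 were proved on the same event, which has probability at least $1-d^{-10}$. ∎

**Proof of Proposition 3.2.** Take $\delta=d^{-10}$, so that Lemma 2.1 applies. The rate $\eta=3\log(n)/(n\Delta)$ is admissible, and $\omega\le\eta$. By (13),
$$H\ge3\log(n)\,(1-\eta\lambda_1)\ge3\log n-1 .$$
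Let $x=B_nv$, $y=B_nu_0$ and $z=B_n^\top v$ as before. We use three events.

- The conclusions of Lemma 3.8 hold, except with probability $\delta\le2^{-10}$.
- Lemma 3.7 gives $\mathbb E|x\wedge y|^2\le de^{-H}\le e/n$. So $|x\wedge y|^2\le25e/n$, except with probability $0.04$.
- Given the data, $v^\top y\sim\mathcal N(0,\|z\|^2)$, and $\|z\|\ge v^\top x$. So $|v^\top y|\ge v^\top x/20$, except with probability $0.05$.

With probability at least $0.9$ all three occur. Then (3) and (2) give
$$\Big\|\frac y{v^\top y}-v\Big\|_\infty\lesssim\eta\sqrt{\lambda_1\lambda_2\,np}+\frac1{\sqrt n}\lesssim R\log(n)\sqrt{\frac{\log d}n}\le\frac{v_{\min}}{C_1}.$$
For large $C_1$ the left side is below $v_{\min}/2$. Every entry of $|u_n|$ indexed by $S$ then exceeds every entry outside $S$. ∎
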